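\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{defin}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textsc{Screening and Disclosure under Unawareness:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Francetich and Schipper (2025) characterize what an agent (he) tells a principal (she) who is about to screen him but is unaware of some of his cost types. We give a short, self-contained proof. One inequality for the integer part of the agent's rent, valid for every menu, replaces their first-order conditions and their analysis by cases.

If the principal overlooks high costs, an extremal argument yields their theorem in a stronger form: \textit{every} type discloses fully. Like the original proof, ours needs that no type is shut down, and we show that the theorem fails otherwise. If she overlooks low costs, two payoff comparisons show that no type reveals himself. Two clauses of the original low-cost theorem are false as printed; we give a counterexample and prove corrected versions.
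\end{abstract}

\section{Introduction}

A first-time buyer often cannot imagine all the costs her supplier might have. The supplier can tell her about them before she drafts a contract. Whether he wants to depends on what she will offer afterward, and hence on what she concludes from his having spoken.

Francetich and Schipper (2025), henceforth FS, study this problem with a solution concept they call $\Delta$-O prudent rationalizability. According to their Theorem 1, if the principal overlooks only high-cost types, then all these types raise her awareness fully. According to their Theorem 2, if she overlooks only low-cost types, then everybody stays silent. Their proofs, the only ones we know, follow the elimination procedure through five and seven levels, respectively. They split into cases according to the supports of the principal's beliefs, and they import the solution of the screening problem from a companion paper.

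In this paper, we give a shorter argument that imports nothing. It rests on three observations. First, in \emph{any} menu, a type's rent is at least the total quantity supplied by the types above him. This solves the screening problem. It also bounds the payoff of a type whom the principal has ruled out, so we never need to find which contract he takes. Second, a one-parameter perturbation of beliefs removes all of the principal's ties at once. Third, in the high-cost case we can go straight to the limit of the procedure. We look at the smallest game tree in which some type withholds something, and at the highest such type. One line shows that he is strictly better off disclosing. This works for every type, including those the principal knew about from the start.

Two qualifications are needed. The proofs of FS take optimal menus to be interior: the bounds of the contract grid do not bind, and every type deemed possible supplies a positive quantity. We make this an explicit hypothesis, as their Theorem 1 is false without it (Example~\ref{ex:shutdown}). Moreover, parts (ii) and (iii) of their Theorem 2 fail even for interior menus (Example~\ref{ex:low}). We prove (ii) when a message that raises awareness must contain the sender's type, and (iii) when the menu has no redundant contracts. We also prove what remains without these provisos.

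Several ingredients are borrowed. The model, the round-up rents, and the use of reverse Bayesianism (Karni and Vier{\o}, 2013) to compare quantities across awareness levels are due to FS. Our high-cost argument extends the order of reasoning in their three-type example, and our low-cost argument condenses theirs. Bounding profit by virtual surplus is the method of Myerson (1981) and Baron and Myerson (1982). The optimal discrete menu, and the knife-edge nature of ties, are found in the companion paper. Its revised version (Francetich and Schipper, 2026) explicitly assumes a wide grid and restricts beliefs so as to exclude shutdown. Finally, arguing from the highest type who withholds information is the unraveling idea of Grossman (1981) and Milgrom (1981). Battigalli (2006) and Heifetz, Meier, and Schipper (2021) carry it out under rationalizability.

Section~\ref{model} recalls the model. Sections~\ref{high} and~\ref{low} treat high and low costs, and Section~\ref{discussion} reviews the role of the assumptions. The appendix proves all auxiliary results.

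\section{Model}\label{model}

\subsection{Discrete Screening with Unawareness}

We write $[l,h]$ for the set of integers from $l$ to $h$; empty sums are zero. The agent's type is $i\in\bar\Theta=[1,m]$, with marginal cost $i-1/\gamma$. A contract is a quantity and a transfer, $(q,t)\in[0,b]\times[0,\bar t]$, where $\gamma>b$. (FS set $\bar t=b$.) It yields $v(q)-t$ to the principal and $(t-iq)+q/\gamma$ to type $i$. A menu is a nonempty set of contracts. The agent may always take the outside option $\bm o=(0,0)$.

Call $v(q)-v(q-1)$, for $q\in[1,b]$, the \emph{marginal values}, and let $Q(c)$ be the number of marginal values greater than $c$.

\begin{ass}\label{a:v}
We have $v(0)=0$. The marginal values are positive, non-integer, and strictly decreasing, and consecutive ones differ by at most $1$.
\end{ass}

\begin{ass}\label{a:grid}
We have $v(1)>m$, $Q(1)<b$, and $mQ(1)\le\bar t$.
\end{ass}

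The first assumption is that of FS. The second says that there are gains from trade with every type and that the grid is large, as their formulas presuppose. The function $Q$ is nonincreasing. Unless $c$ is a marginal value, $Q(c)$ is the unique maximizer of $v(q)-cq$. The marginal values descend from above $m$ to below $1$ without skipping a unit interval, so
\begin{equation}\label{eq:Q}
Q(1)>Q(2)>\dots>Q(m)\ge1 .
\end{equation}

Since $0\le q/\gamma<1$, type $i$ ranks contracts first by the integer $t-iq$ and then by $q$. He is never indifferent between two distinct contracts. Given any menu $M$, let $(q_i,t_i)$ be his best contract in $M\cup\{\bm o\}$, let $U_i(M)$ be his payoff from it, and let $r_i=t_i-iq_i$. Then $r_i$ is the maximum of $t-iq$ over $M\cup\{\bm o\}$. Therefore $r_i\ge0$ and $r_i\ge t_{i+1}-iq_{i+1}=r_{i+1}+q_{i+1}$. Iterating gives our basic inequality:
\begin{equation}\label{eq:rent}
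U_i(M)\ \ge\ r_i\ \ge\ r_h+\sum_{j=i+1}^{h}q_j\qquad(1\le i\le h\le m).
\end{equation}

For a distribution $p$ with support $[l,h]$ and for $i\in[l,h]$, define
\begin{equation}\label{eq:menu}
\varphi_i(p)=i+\sum_{j=l}^{i-1}\frac{p(j)}{p(i)},\qquad
\hat q_i(p)=Q(\varphi_i(p)),\qquad
\hat t_i(p)=i\,\hat q_i(p)+\sum_{j=i+1}^{h}\hat q_j(p).
\end{equation}
Let $M(p)$ be the menu of these contracts. We call $p$ \emph{tie-free} if no virtual cost $\varphi_i(p)$ is a marginal value. A menu is \emph{optimal for $p$} if it maximizes $\sum_ip(i)(v(q_i)-t_i)$.

Initially, the principal is aware of an interval $\Theta_P\subsetneq\bar\Theta$. Let $\mathcal T$ be the set of intervals $\Theta$ with $\Theta_P\subseteq\Theta\subseteq\bar\Theta$. There is one game tree for each $\Theta\in\mathcal T$. In it, a type $i\in\Theta$ sends a message $\Theta'\in\mathcal T$ with $\Theta'\subseteq\Theta$. The principal, who now takes the tree to be $\Theta'$, offers a menu, and the agent chooses from it.

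We say that \emph{messages must be truthful} if a type may send a message other than $\Theta_P$ only when it contains him. FS describe messages this way in words, but their formal definition does not require it. Our proofs apply to both versions of the game.

\subsection{Solution Concept}

A strategy $s_P\in S_P$ assigns a menu to each message. A strategy $s_A\in S_A$ assigns to each type $i$ in each tree $\Theta$ a message $s_{A1}(i,\Theta)$, and a choice after each message and menu. Type $i$ \emph{discloses} $\Theta$ under $s_A$ if $s_{A1}(i,\Theta)=\Theta$.

A belief system $\beta_P$ assigns to each message $\Theta$ a distribution on pairs $(i,s_A)$ such that $i\in\Theta$ and some type discloses $\Theta$ under $s_A$.\footnote{FS define the beliefs held in tree $\Theta$ over strategies restricted to that tree and the smaller ones. Nothing in tree $\Theta$ depends on the rest of a strategy, so we do not distinguish the two.} The principal evaluates a menu by what $s_A$ has type $i$ choose after message $\Theta$ in tree $\Theta$. Let $p_\Theta$ be the marginal on types. The set $B_P$ consists of the belief systems whose family $(p_\Theta)$ is \emph{admissible}, which means:
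\begin{itemize}
\item \textit{Log-concavity}: each support is an interval, and $p_\Theta(i)^2\ge p_\Theta(i-1)p_\Theta(i+1)$.\footnote{FS write only the inequality, but they too use log-concavity to exclude gaps in the support.}
\item \textit{Reverse Bayesianism}: $p_\Theta(j)/p_\Theta(i)=p_{\Theta'}(j)/p_{\Theta'}(i)$ whenever $i,j$ lie in both supports.
\item \textit{Wariness}: any endpoint of $\Theta$ outside $\Theta_P$ lies in $\supp p_\Theta$.
\item \textit{Monotone supports}: if each endpoint of $\Theta'$ is at most the corresponding endpoint of $\Theta$, then the same holds for $\supp p_{\Theta'}$ and $\supp p_\Theta$.
\end{itemize}
Suppose that $\min\supp p_{\Theta'}\le\min\supp p_\Theta$ and that $i$ lies in both supports. By reverse Bayesianism, every term of $\varphi_i(p_\Theta)$ is also a term of $\varphi_i(p_{\Theta'})$. Hence
\begin{equation}\label{eq:compare}
\hat q_i(p_\Theta)\ge\hat q_i(p_{\Theta'}),\quad\text{with equality if the two minima coincide.}
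\end{equation}

\begin{defin}[$\Delta$-O Prudent Rationalizability]
Let $R_A^0=S_A$ and $R_P^0=S_P$. Say that $\Theta$ is \emph{reached at level $k$} if some type discloses it under some strategy in $R_A^k$. Let $\Theta^k$ be the set of types who disclose it under all strategies in $R_A^k$. For $k\ge1$:
\begin{itemize}
\item $R_A^k$ consists of the $s_A\in R_A^{k-1}$ under which each type $i$, in each tree, picks his best contract from any menu that follows his message, and sends a message that maximizes the expectation of $U_i(s_P(\cdot))$ under some belief with support $R_P^{k-1}$. The belief may depend on the type and the tree.
\item $B_P^k$ consists of the $\beta_P\in B_P$ that satisfy, for every $\Theta$:
\begin{itemize}
\item[] \emph{Prudence}: $\Theta^k\subseteq\supp p_\Theta$.
\item[] \emph{Inference}: if $\Theta$ is reached at level $k-1$, then $\beta_P(\Theta)$ is concentrated on pairs $(i,s_A)$ such that $s_A\in R_A^{k-1}$ and $i$ discloses $\Theta$ under $s_A$.
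\item[] \emph{No shutdown}: $\hat q_i(p_\Theta)\ge1$ for all $i\in\supp p_\Theta$.
\end{itemize}
\item $R_P^k$ consists of the $s_P\in R_P^{k-1}$ that are best replies, at every message, to all members of some nonempty open set $O\subseteq B_P^k$ of belief systems with common supports on types and common marginals on strategies.
\end{itemize}
Finally, $R_A^\infty=\bigcap_kR_A^k$ and $R_P^\infty=\bigcap_kR_P^k$.
\end{defin}

As FS explain, openness expresses robustness to small changes in the probabilities of types. Formally, we take it to mean that the families $(p_\Theta)$ arising from $O$ form a relatively open set among the admissible families with the given supports. No shutdown is absent from their definition. It enters their proof of Theorem 1 at level 2, where all participation constraints are taken to hold strictly.

The agent's full-support beliefs have two familiar consequences. A message that is weakly dominated against $R_P^{k-1}$ is not sent at level $k$. A message that is the unique best reply to some member of $R_P^{k-1}$ is a best reply to some belief with support $R_P^{k-1}$.

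\section{Unawareness of High Costs}\label{high}

\subsection{Three Types}

Let $m=3$ and $\Theta_P=\{1,2\}$, and mark with a prime the quantities offered after silence. Type 3 earns nothing unless he speaks, so he speaks. By \eqref{eq:rent}, type 2 gets at least $q_3\ge1$ from disclosure, against less than $1$ from silence. He speaks as well, and a prudent principal cannot rule him out. Type 1 now gets at least $q_2+q_3\ge q_2'+1$ from disclosure, against less than $q_2'+1$ from silence. This is the reasoning of FS (Section 3.1), with exact payoffs replaced by a lower bound. In this form it works for any number of types.

\subsection{Any Number of Types}

\begin{theo}\label{th:high}
Let $\Theta_P=[1,n_0]$ with $n_0<m$.
\begin{itemize}
\item[(i)] For each $s_P\in R_P^\infty$ there is a $\beta_P\in B_P$ with tie-free marginals such that, for all $\Theta\in\mathcal T$, the menu $s_P(\Theta)$ is optimal for $p_\Theta$ and contains the uniquely optimal contracts $M(p_\Theta)$.
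\item[(ii)] Take any $\beta_P\in B_P$, such as the one in (i), and a type $i$ in the supports of both $p_\Theta$ and $p_{\Theta_P}$. If these supports have the same minimum, then $\hat q_i(p_\Theta)=\hat q_i(p_{\Theta_P})$. Otherwise $\hat q_i(p_\Theta)\ge\hat q_i(p_{\Theta_P})$, and the inequality is strict for some $\beta_P'\in B_P$ with tie-free marginals.
\item[(iii)] For all $s_A\in R_A^\infty$, $\Theta\in\mathcal T$, and $i\in\Theta$, we have $s_{A1}(i,\Theta)=\Theta$.
\end{itemize}
\end{theo}

\noindent\textsc{Proof. }
(i) Every message is reached at level 1 (Lemma~\ref{l:start}(a)). So Lemmas~\ref{l:screen} and~\ref{l:tilt} give the claim for all $s_P\in R_P^2$.

\medskip
(ii) The equality and the weak inequality follow from \eqref{eq:compare} and monotone supports. If the minima differ, then $i\ge2$ and $\Theta\ne\Theta_P$. Let $\beta_P'$ have a uniform marginal on $\Theta_P$ after silence, and on $[i,n]$ after each other message $[1,n]$. This family is admissible. Its virtual costs are integers, so it is tie-free. The two quantities of type $i$ are $Q(i)$ and $Q(2i-1)$, and $Q(i)>Q(i+1)\ge Q(2i-1)$ by \eqref{eq:Q}.

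\medskip
(iii) \textbf{The highest type.} Consider type $n>n_0$ in tree $[1,n]$ and any $s_P\in R_P^2$. By wariness, no shutdown, and Lemma~\ref{l:screen}, he earns a positive payoff after $[1,n]$ and zero after any smaller message. So he discloses under every strategy in $R_A^3$.

\textbf{All other types.} Suppose that, under some strategy in $R_A^\infty$, some type $i$ in some tree $[1,n]$ sends $[1,n']$ with $n'<n$. Among all such instances, take $n$ minimal and then $i$ maximal. By the previous step, $i<n$ and every message is reached at every level. Since strategy sets are finite, we can fix $k\ge2$ with $R_A^k=R_A^\infty$.

Take any $s_P\in R_P^k$ and the belief system provided by Lemma~\ref{l:tilt}. Let $p$ and $p'$ be its marginals after $[1,n]$ and $[1,n']$. By prudence, the minimality of $n$ gives $\supp p'=[1,n']$, and the maximality of $i$ gives $\supp p\supseteq[i+1,n]$. Therefore
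\[
U_i\big(s_P([1,n])\big)\ \ge\ \sum_{j=i+1}^{n}\hat q_j(p)\ \ge\ 1+\sum_{j=i+1}^{n'}\hat q_j(p')\ >\ U_i\big(s_P([1,n'])\big).
\]
The first inequality is \eqref{eq:rent}, with the quantities given by Lemma~\ref{l:screen}. The second uses \eqref{eq:compare} for $j\le n'$ and no shutdown for $j=n$. The third is \eqref{eq:payoff} in Lemma~\ref{l:screen}. Thus $[1,n']$ is strictly dominated against $R_P^k$, and type $i$ does not send it at level $k+1$. This is a contradiction. \hfill$\Box$

\bigskip
Parts (i) and (ii) are those of FS's Theorem 1, with the belief in (i) depending on $s_P$ as in their proof. They state part (iii) only for $i\notin\Theta_P$. Their Example 1, in which a type in $\Theta_P$ prefers silence, does not conflict with our stronger statement. It concerns level 3 and a principal who rules out the lowest types; under no shutdown, prudence removes her belief later. The limit sets are nonempty by Lemma~\ref{l:exist}.

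The next example shows that no shutdown is needed even for the original statement.

\begin{ex}\label{ex:shutdown}
Drop no shutdown, and let $m=4$ and $\Theta_P=\{1\}$. The strategies $s_A^*$ and $s_P^*$ of Lemma~\ref{l:exist} survive all levels. Let $s_P'$ agree with $s_P^*$, except that it offers $\{(Q(3),3Q(3)),\bm o\}$ after $[1,4]$. Consider marginals proportional to $K^i$ on $[1,n]$ for $n\le3$, and to $(0,0,K,1)$ on $[1,4]$. They are admissible. For large $K$, Lemma~\ref{l:screen} shows that the menus of $s_P'$ are optimal for them and for all nearby admissible families with the same supports.

Against $s_P'$, the unique best message of types 1 and 2 in tree $[1,4]$ is $[1,3]$. Indeed, it beats the smaller messages as it does against $s_P^*$, and its menu contains $(Q(3),3Q(3))$, which both types pass over. Let $s_A'$ agree with $s_A^*$, except that these two types send $[1,3]$ in tree $[1,4]$.

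Both $s_A'$ and $s_P'$ survive level 1. If both survive level $k-1$, then $s_A'\in R_A^k$, so $[1,4]^k\subseteq\{3,4\}$. Pairing the marginals above with $s_A^*$ then gives $s_P'\in R_P^k$. Hence $s_A'\in R_A^\infty$, although type $2\notin\Theta_P$ does not disclose $\bar\Theta$. \hfill$\Box$
\end{ex}

\section{Unawareness of Low Costs}\label{low}

\subsection{Three Types}

Let $m=3$ and $\Theta_P=\{2,3\}$. Mentioning type 1 can only lower the quantities, and thus the rents, of types 2 and 3. A principal who hears of type 1 therefore concludes that she faces him, and leaves him less than $1$. By \eqref{eq:rent}, silence gives him at least $Q(2)\ge1$.

\subsection{Any Number of Types}

\begin{theo}\label{th:low}
Let $\Theta_P=[a_0,m]$ with $a_0>1$, and let $s_P\in R_P^\infty$ and $s_A\in R_A^\infty$.
\begin{itemize}
\item[(i)] The menu $s_P(\Theta_P)$ contains the uniquely optimal contracts $M(p)$ for some tie-free, log-concave $p$ with support $\Theta_P$.
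\item[(ii)] Under $s_A$, no type in any tree sends a message that contains him and differs from $\Theta_P$. Hence $s_{A1}(i,\Theta)=\Theta_P$ for all $i\ge a_0-1$, and for all $i$ if messages must be truthful.
\item[(iii)] A type $i<a_0$ who sends $\Theta_P$ picks either the contract designed for $a_0$ or a redundant contract, that is, one outside $M(p)\cup\{\bm o\}$. If there are no redundant contracts, he bunches with $a_0$.
\end{itemize}
\end{theo}

\noindent\textsc{Proof. }
In tree $\Theta_P$ there is only one message, so prudence gives $\supp p_{\Theta_P}=\Theta_P$. Parts (i) and (iii) now follow from Lemmas~\ref{l:screen} and~\ref{l:tilt}. For (ii), fix a message $\Theta'=[a,m]$ with $a<a_0$.

\medskip
\textbf{Level 3: no type $i>a$ sends $\Theta'$.} Let $\Theta''=[a'',m]$, where $a''=\min\{i,a_0\}>a$. This message is available to $i$ whenever $\Theta'$ is. Take $s_P\in R_P^2$ and the belief system provided by Lemma~\ref{l:tilt}. By wariness, prudence, and monotone supports, the supports after $\Theta'$ and $\Theta''$ are $[a,h']$ and $[a'',h'']$ with $h'\le h''$. We claim that
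\[
U_i(s_P(\Theta'))\le U_i(s_P(\Theta'')).
\]
If $i>h'$, the left side is zero. Otherwise $[i,h']$ lies in both supports, and \eqref{eq:compare} compares the payoffs \eqref{eq:payoff} term by term. The inequality is strict for the strategy $s_P^\circ\in R_P^2$ of Lemma~\ref{l:start}(c), which serves only type $a$ after $\Theta'$ and serves $i$ after $\Theta''$. So $\Theta'$ is weakly dominated.

\medskip
\textbf{Level 5: type $a$ does not send $\Theta'$.} Suppose he does so, in some tree, under a strategy in $R_A^5$. Modify the strategy so that he also sends $\Theta'$ in tree $\Theta'$ and then picks his best contract. The result lies in $R_A^3$, because the same beliefs justify $\Theta'$ against fewer alternatives. Thus $\Theta'$ is reached at level 3, and only through type $a$. By inference and Lemmas~\ref{l:screen} and~\ref{l:tilt}, every $s_P\in R_P^4$ leaves him $Q(a)/\gamma<1$ after $\Theta'$. By \eqref{eq:rent}, it leaves him at least $Q(a_0)\ge1$ after $\Theta_P$. So $\Theta'$ is strictly dominated, a contradiction. \hfill$\Box$

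\bigskip
Part (i) is that of FS's Theorem 2. In (ii) and (iii), they assert silence and bunching without provisos. However, their proof does not consider a type who discloses some low types while hiding his own, and it treats the silent types as choosing from $M(p)$. Both omissions matter.

\begin{ex}\label{ex:low}
Let $m=3$, $\Theta_P=\{3\}$, $b=\bar t=99$, and $\gamma=100$. Let the marginal values be $3.5$, $2.8$, $2.4$, $1.5$, and $4/q$ for $q\ge5$. Both assumptions hold, with $Q(1)=4$, $Q(2)=3$, and $Q(3)=1$. By Lemma~\ref{l:exist}, $s_P^\circ$ and the best reply to it survive all levels.

After the messages $\{3\}$, $\{2,3\}$, and $\{1,2,3\}$, the strategy $s_P^\circ$ offers the single contracts $(1,3)$, $(3,6)$, and $(4,4)$. These give type 1 the payoffs $2.01$, $3.03$, and $0.04$. If messages need not be truthful, he sends $\{2,3\}$. This refutes (ii) as printed in FS.

Now add $(2,5)$ to $s_P^\circ(\Theta_P)$. Type 3 never picks this contract, so the modified strategy also survives. Type 2 is silent by Theorem~\ref{th:low}. He earns $1.02$ from $(2,5)$ and $1.01$ from $(1,3)$, so he does not bunch with type 3. This refutes (iii) as printed. FS themselves note the possibility of such choices in their three-type example. \hfill$\Box$
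\end{ex}

\section{Discussion}\label{discussion}

The proofs show where each assumption is used. The bound on the concavity of $v$ enters only through the strict inequalities in \eqref{eq:Q}. Neither disclosure result needs them, since pooled types sign the same contract. Theorem~\ref{th:high}(iii) does not use monotone supports either, because the choice of a minimal tree already orders the supports.

No shutdown matters only for Theorem~\ref{th:high}(iii). The lemmas and all other claims hold without it, by the same proofs, if we count $\bm o$ as a member of every menu. A weaker form of (iii) also remains: every type $i>n_0$ sends a message that contains him. A message that omits him yields zero against all of $R_P^2$, while full disclosure never yields less and yields more against $s_P^*$.

\appendix
\setcounter{lem}{0}
\renewcommand{\thelem}{A\arabic{lem}}

\section{Optimal Menus and Surviving Strategies}

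\begin{lem}\label{l:screen}
Let $p$ be log-concave and tie-free, with support $[l,h]$. A menu $M$ is optimal for $p$ if and only if each $i\in[l,h]$ picks $(\hat q_i,\hat t_i)$ from $M\cup\{\bm o\}$. In that case,
\begin{equation}\label{eq:payoff}
U_i(M)=\frac{\hat q_i}{\gamma}+\sum_{j=i+1}^{h}\hat q_j\quad\text{for }i\in[l,h],\qquad U_i(M)=0\quad\text{for }i>h .
\end{equation}
The menu $M(p)$ is optimal, and all types below $l$ pick $(\hat q_l,\hat t_l)$ from it.
\end{lem}

\noindent\textsc{Proof. }
For any menu, \eqref{eq:rent} and a change in the order of summation give
\[
\sum_ip(i)\big(v(q_i)-iq_i-r_i\big)\le\sum_ip(i)\big(v(q_i)-\varphi_iq_i\big)\le\sum_ip(i)\big(v(\hat q_i)-\varphi_i\hat q_i\big).
\]
Equality holds throughout if and only if $r_i=\sum_{j=i+1}^hq_j$ and $q_i=\hat q_i$ for all $i\in[l,h]$, that is, if and only if each such $i$ picks $(\hat q_i,\hat t_i)$.

We check that $M(p)$ attains the bound. By log-concavity, each term of $\sum_{d\ge1}p(i-d)/p(i)$ is nondecreasing in $i\in[l,h]$. So $\hat q_i$ is nonincreasing, and $0\le\hat t_i\le h\hat q_i\le mQ(1)\le\bar t$. Regard $\bm o$ as contract $h+1$. Then $\hat t_j-\hat t_{j+1}=j(\hat q_j-\hat q_{j+1})$ for $j\in[l,h]$. Switching from contract $j+1$ to contract $j$ thus changes the payoff of type $i$ by
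\[
(j-i+1/\gamma)(\hat q_j-\hat q_{j+1}),
\]
which is nonnegative for $j\ge i$ and nonpositive for $j<i$. Hence each $i\in[l,h]$ picks contract $i$, and each $i<l$ picks contract $l$.

The first formula in \eqref{eq:payoff} is immediate. For $i>h$, \eqref{eq:rent} gives $0=r_h\ge r_i+q_i$, so $U_i(M)=0$. \hfill$\Box$

\begin{lem}\label{l:tilt}
Let $k\ge2$ and $s_P\in R_P^k$. There is a $\beta_P\in B_P^k$ with tie-free marginals such that $s_P(\Theta)$ is optimal for $p_\Theta$ whenever $\Theta$ is reached at level $k-1$.
\end{lem}

\noindent\textsc{Proof. }
Take a member of the open set $O$ that justifies $s_P$. For $x>0$, multiply every $p_\Theta(i)$ by $x^{-i}$ and renormalize. This preserves supports, log-concavity, and reverse Bayesianism. So for $x$ near $1$, the new family also arises from a member of $O$. Its virtual costs are $i+\sum_{j<i}x^{i-j}p_\Theta(j)/p_\Theta(i)$. Each is either the integer $i$ or strictly increasing in $x$. Hence only finitely many $x$ produce a tie, and we choose another one. At a reached message, inference makes the principal certain that the agent picks his best contract, so her best replies are the menus optimal for her marginal. \hfill$\Box$

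\bigskip
It remains to exhibit some strategies. Let $s_A^*$ always disclose and always pick the best contract. Let $I=(I_\Theta)$ be a family of nonempty intervals $I_\Theta\subseteq\Theta$ that, viewed as supports, satisfy wariness and monotone supports. Let $s_P^I$ offer after $\Theta$ exactly the contracts \eqref{eq:menu} for the types in $I_\Theta$, with $Q(i)$ in place of $\hat q_i$. We write $s_P^*$ for the choice $I_\Theta=\Theta$. In the low-cost case, we write $s_P^\circ$ for the choice $I_{\Theta_P}=\Theta_P$ and $I_\Theta=\{\min\Theta\}$ otherwise.

\begin{lem}\label{l:start}
\begin{itemize}
\item[(a)] We have $R_P^1=S_P$, and $R_A^1=R_A^2$ places no restriction on messages.
\item[(b)] Let $k\ge2$ and $s_P^I\in R_P^{k-1}$. Suppose that $\Theta^k\subseteq I_\Theta$ for all $\Theta$. Suppose also that, for each $\Theta$ reached at level $k-1$, all types in $I_\Theta$ disclose $\Theta$ under some one strategy in $R_A^{k-1}$. Then $s_P^I\in R_P^k$.
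\item[(c)] In the low-cost case, $s_P^\circ\in R_P^2$.
\end{itemize}
\end{lem}

\noindent\textsc{Proof. }
Let $p_\Theta(i)$ be proportional to $K^i$ on $I_\Theta$. This family is admissible, and $\varphi_i\to i$ as $K\to\infty$. No marginal value is an integer. So for large $K$, this family and all nearby admissible ones with the same supports are tie-free and have $\hat q_i=Q(i)\ge1$. We obtain open sets $O$ by pairing these families with one fixed strategy of the agent at each message.

(a) Take $I_\Theta=\Theta$ and an agent who always discloses and always takes $\bm o$. Every menu is then a best reply. In turn, any message is the unique best reply to the strategy that offers $\{(0,1)\}$ after it and $\{\bm o\}$ otherwise.

(b) Use the given strategy at each reached message and $s_A^*$ at the others, and apply Lemma~\ref{l:screen}.

(c) By (a), $s_A^*\in R_A^1$ and $\Theta^2=\emptyset$ for $\Theta\ne\Theta_P$. So (b) applies. \hfill$\Box$

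\bigskip
The last lemma is not used in the proofs of the theorems. It shows that they are not vacuous, and it supports the examples.

\begin{lem}\label{l:exist}
In the high-cost case, $s_P^*$ and $s_A^*$ survive all levels. In the low-cost case, $s_P^\circ$ survives all levels, as does the strategy $s_A^\circ$ that sends the best messages against it and always picks the best contract.
\end{lem}

\noindent\textsc{Proof. }
Against $s_P^*$, message $[1,n]$ gives type $i$ the payoff $Q(i)/\gamma+\sum_{j=i+1}^nQ(j)$ if $i\le n$, and zero otherwise. So disclosure is the unique best message. The first claim follows by induction from Lemma~\ref{l:start}.

Against $s_P^\circ$, a message $[a,m]\ne\Theta_P$ with $a\le i$ is strictly worse for type $i$ than silence: it yields zero instead of a positive payoff if $a<i$, and less than $1$ instead of at least $1$ if $a=i$. The messages $[a,m]$ with $i<a\le a_0$ lead to distinct quantities $Q(a)$, and hence to distinct payoffs. So best messages are unique, and under $s_A^\circ$ nobody discloses any $\Theta\ne\Theta_P$.

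Both strategies survive level 1. If both survive level $k-1$, then $s_A^\circ\in R_A^k$, and thus $\Theta^k=\emptyset$ for $\Theta\ne\Theta_P$. If such a $\Theta$ is reached at level $k-1$, then type $\min\Theta$ discloses it under some strategy in $R_A^{k-1}$. This follows from Lemma~\ref{l:start}(a) for $k\le3$, and from the level-3 step in the proof of Theorem~\ref{th:low} for $k\ge4$. By Lemma~\ref{l:start}(b), $s_P^\circ\in R_P^k$. \hfill$\Box$

\end{document}
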